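\documentclass[preprint]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\Nc}{\mathfrak{N}_c}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{frontmatter}

\title{Cyclic interval edge-colorings of outerplanar graphs\\ and of graphs of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper edge-coloring with colors from $\Z_t$ is a \textit{cyclic interval $t$-coloring} if the colors at each vertex are consecutive modulo $t$. Every connected graph of maximum degree at most $3$ has such a coloring for some $t$, and connected graphs with none are known for every maximum degree from $12$ on. Petrosyan and Mkhitaryan asked whether there is an example of maximum degree between $4$ and $11$. Asratian, Casselgren and Petrosyan conjectured that there is no outerplanar example, and proved this for maximum degree at most $4$.

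We answer the question and disprove the conjecture. There are planar examples of every maximum degree at least $5$, and outerplanar examples, in fact cacti, of every maximum degree at least $7$. By reducing cyclic interval $6$-colorings to $3$-edge-colorings of an auxiliary graph, we also prove that the conjecture does hold for maximum degree $5$, and that $7$ is the exact threshold for cacti.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Graphs are finite and simple, except where we speak of multigraphs. We write $d_G(v)$ for the degree of a vertex $v$ and $\Delta(G)$ for the maximum degree of $G$. A connected graph is \textit{Eulerian} if all its degrees are even. A \textit{cactus} is a connected graph whose blocks are edges and cycles. Every cactus is outerplanar. Other terminology follows \cite{West}.

An \textit{arc} of $\Z_t$ is the set of residues of at most $t$ consecutive integers. A proper edge-coloring $\alpha\colon E(G)\to\Z_t$ is a \textit{cyclic interval $t$-coloring} if the colors at every vertex form an arc. The set of graphs that have such a coloring for some $t$ is denoted by $\Nc$. For a class $\mathcal C$ of graphs, let $\mu(\mathcal C)$ be the least maximum degree of a connected graph in $\mathcal C\setminus\Nc$, with $\mu(\mathcal C)=\infty$ if there is no such graph.

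These colorings are the cyclic version of the interval colorings of Asratian and Kamalian \cite{AK}. They were introduced by de Werra and Solot \cite{dWS} to model periodic open shop schedules without waiting. Kubale and Nadolski \cite{KN} showed that membership in $\Nc$ is NP-complete. For small degrees, Nadolski \cite{Nad} proved the following.

\begin{theorem}\label{tNad}
Every connected graph $G$ with $\Delta(G)\le 3$ belongs to $\Nc$.
\end{theorem}

Petrosyan and Mkhitaryan \cite{PM} obtained a result in the opposite direction.

\begin{theorem}\label{tPM}
For every $d\ge 12$ there is a connected graph $G\notin\Nc$ with $\Delta(G)=d$.
\end{theorem}

Their smallest example has $17$ vertices, while all connected graphs on at most $6$ vertices belong to $\Nc$ \cite{ACP2}. They asked about the remaining degrees \cite[Problem 6]{PM}.

\begin{problem}\label{pPM}
Does there exist a connected graph $G\notin\Nc$ with $4\le\Delta(G)\le 11$?
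\end{problem}

All bipartite outerplanar graphs belong to $\Nc$ \cite{dWS}. Asratian, Casselgren and Petrosyan \cite[Section 3]{ACP} proposed that bipartiteness can be replaced by connectedness.

\begin{conjecture}\label{cACP}
Every connected outerplanar graph belongs to $\Nc$.
\end{conjecture}

They confirmed it for small degrees.

\begin{theorem}\label{tACP}
Every connected outerplanar graph $G$ with $\Delta(G)\le 4$ belongs to $\Nc$.
\end{theorem}

In Section 2 we translate cyclic interval $6$-colorings into $3$-edge-colorings of a subcubic graph. Section 3 uses this to extend Theorem \ref{tACP} to maximum degree $5$, and to maximum degree $6$ for cacti. In Section 4 we lower the bound of Theorem \ref{tPM} from $12$ to $5$, which answers Problem \ref{pPM}, and we disprove Conjecture \ref{cACP}. Section 5 gives exact values of $\mu$ and two further consequences.

\section{From cyclic interval colorings to $3$-edge-colorings}

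We begin with two observations.

\begin{remark}\label{rDiff}
Let $\alpha$ be a cyclic interval $t$-coloring of $G$. The colors at a vertex $v$ are the residues of $d_G(v)$ consecutive integers. So any two edges $e\ne f$ at $v$ satisfy $\alpha(e)-\alpha(f)\equiv j\pmod t$ for an integer $j$ with $1\le|j|\le d_G(v)-1$. The maps $x\mapsto\pm x+c$ of $\Z_t$ take arcs to arcs.
\end{remark}

\begin{remark}\label{rUnused}
Some authors require all $t$ colors to be used. For a connected graph this does not affect membership in $\Nc$. Indeed, if a color is unused, then cutting $\Z_t$ at that color turns the arc of every vertex into an interval of integers. By connectedness the union of these intervals is an interval, and we may replace $t$ by its size.
\end{remark}

A map $\beta\colon E(G)\to\Z_2$ is \textit{balanced} if at every vertex the numbers of edges with values $0$ and $1$ differ by at most one. The following fact is well known.

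\begin{lemma}\label{lEuler}
A connected graph has a balanced map unless it is Eulerian and has an odd number of edges.
\end{lemma}
\begin{proof}
If there are vertices of odd degree, join all of them to a new vertex and take an Euler tour starting there. Otherwise take any Euler tour, which has even length. Assign $0$ and $1$ alternately along the tour, and delete the new vertex if there is one.
\end{proof}

A \textit{grouped graph} is a graph $H$ in which the edges at each vertex are partitioned into \textit{groups} of size at most $3$, and in which some vertices are declared \textit{linked}. A linked vertex must have degree $4$ and two groups of size $2$. A group of size $3$ is called a \textit{triple}.

We associate with $H$ a simple graph $K(H)$ of maximum degree at most $3$. The groups are vertices of $K(H)$, and every edge $uv$ of $H$ joins its group at $u$ to its group at $v$. In addition, for each linked vertex $v$ there is a vertex $m_v$ adjacent to the two groups of $v$.

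\begin{remark}\label{rGood}
A map $\varphi\colon E(H)\to\Z_3$ extends to a proper $3$-edge-coloring of $K(H)$ if and only if it is injective on every group and gives different pairs of colors to the two groups of every linked vertex. Indeed, the edges at $m_v$ must take the colors missing from the two groups of $v$.
\end{remark}

Let $\Delta(G)\le 6$ and let $\beta$ be a balanced map of $G$. We turn $G$ into a grouped graph $G_\beta$ as follows. The edges at a vertex of degree at most $3$ form a single group. At any other vertex the two groups are the two classes of $\beta$. The linked vertices are those of degree $4$.

\begin{lemma}\label{lEquiv}
For a graph $G$ with $\Delta(G)\le 6$ the following are equivalent:
\begin{description}
\item{(a)} $G$ has a cyclic interval $6$-coloring;
\item{(b)} $G$ has a balanced map $\beta$ such that $K(G_\beta)$ is $3$-edge-colorable.
\end{description}
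\end{lemma}
\begin{proof}
By the Chinese remainder theorem, a map $\alpha\colon E(G)\to\Z_6$ is the same as a pair consisting of $\beta=\alpha\bmod 2$ and $\varphi=\alpha\bmod 3$. Two elements of $\Z_6$ are consecutive exactly when they differ both modulo $2$ and modulo $3$. Hence the colors at a vertex of degree $d\ge2$ are distinct and form an arc exactly under the following conditions.
\begin{description}
\item{$d=2$:} the two edges differ in $\beta$ and in $\varphi$.
\item{$d=3$:} $\varphi$ is injective and $\beta$ is not constant. To see this, note that $\Z_6$ has eight complete residue systems modulo $3$, namely the six arcs of size $3$ and the sets $\{0,2,4\}$ and $\{1,3,5\}$.
\item{$d=4$:} both classes of $\beta$ have two edges, $\varphi$ is injective on each class, and the two classes receive different pairs of values of $\varphi$. This says that two colors are missing and that they differ modulo $2$ and modulo $3$.
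\item{$d\in\{5,6\}$:} $\varphi$ is injective on each class of $\beta$. This forces $\beta$ to be balanced at the vertex, and any five or six colors form an arc.
\end{description}
Together, these conditions say that $\beta$ is balanced and that $\varphi$ satisfies the conditions of Remark \ref{rGood} for $G_\beta$.
\end{proof}

\section{Lower bounds}

We call a loopless multigraph of maximum degree at most $3$ \textit{critical} if it has no isolated vertices, is not $3$-edge-colorable, and becomes $3$-edge-colorable after the deletion of any edge. For simple graphs the next lemma is a case of Vizing's adjacency lemma \cite{Viz}. We need it for multigraphs, so we include the proof.

\begin{lemma}\label{lAdj}
In a critical multigraph $M$,
\begin{description}
\item{(a)} every vertex has degree at least $2$, and no edge joins two vertices of degree $2$;
\item{(b)} no vertex is incident with two edges whose other ends have degree $2$.
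\end{description}
\end{lemma}
\begin{proof}
An edge adjacent to at most two other edges could be colored last, so $M$ has no such edge. This proves (a).

For (b), suppose that $e=sx$ and $f=sy$ are distinct edges and $d_M(x)=d_M(y)=2$. Since $e$ is adjacent to three edges, $d_M(s)=3$ and $x\ne y$. In a $3$-edge-coloring of $M-e$ these three edges have different colors. Say that $f$ has color $1$, the third edge at $s$ has color $2$, and the other edge at $x$ has color $3$.

If $3$ is missing at $y$, recolor $f$ with $3$ and color $e$ with $1$, a contradiction. Otherwise $2$ is missing at $y$. Then each of $s,x,y$ is an end of a maximal path in the colors $2$ and $3$. The path from $x$ ends at $s$, since otherwise we could exchange its colors and color $e$ with $3$. So the path from $y$ contains neither $s$ nor $x$. Exchanging its colors makes $3$ missing at $y$, which is the previous case.
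\end{proof}

A \textit{weak triangle} is a set $T$ of three vertices that induces a simple triangle and whose degrees are $2,3,3$. Exactly two edges leave $T$. We write $M/T$ for the multigraph obtained by contracting $T$ to one vertex, which has degree $2$.

\begin{lemma}\label{lContract}
If $T$ is a weak triangle of a critical multigraph $M$, then $M/T$ is critical.
\end{lemma}
\begin{proof}
A $3$-coloring of the two edges leaving $T$ extends properly to the triangle if and only if the two colors differ. Hence a $3$-edge-coloring of $M/T$ would extend to $M$. Moreover, for every edge $e$ outside the triangle, a $3$-edge-coloring of $M-e$ restricts to one of $M/T-e$.
\end{proof}

\begin{lemma}\label{lMain}
Let $H$ be a grouped outerplanar graph. If $\Delta(H)\le 5$, or if every triangle of $H$ is a block, then $K(H)$ is $3$-edge-colorable.
\end{lemma}
\begin{proof}
Take a counterexample $H$ with the fewest edges and without isolated vertices. The graph $K(H)$ has a critical subgraph $K$. If $m_v\in V(K)$, then by Lemma \ref{lAdj}(a) both groups of $v$ belong to $K$ and have degree $3$ there. Therefore $K=K(H')$ for a grouped subgraph $H'$ of $H$, whose linked vertices are those $v$ with $m_v\in V(K)$. Both alternatives in the hypothesis pass to subgraphs, so we may assume that $K=K(H)$.

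By Lemma \ref{lAdj}(a), every group has at least two edges. In particular, all degrees in $H$ are at least $2$, a vertex of degree $2$ or $3$ has a single group, and a vertex of degree $4$ has no triple. A group of size $2$ either has degree $2$ in $K$ or is adjacent to some $m_v$. So Lemma \ref{lAdj} gives the following property.
\begin{equation}
\text{If one end of an edge of $H$ has degree $2$ in $K$, then its other end is a triple.}\tag{$*$}
\end{equation}

Let $B$ be an end block of $H$. Let $r$ be the cut vertex of $H$ in $B$, or any vertex of $B$ if there is no such cut vertex. The block $B$ is not a single edge, because $H$ has no vertex of degree $1$. It is not a cycle, because $H$ has no two adjacent vertices of degree $2$.

Fix an outerplane embedding of $B$ and an outer edge $e_0$ at $r$. The bounded faces form a tree, in which two faces are adjacent if they share an edge. Root this tree at the face containing $e_0$. The \textit{base} of the root is $e_0$, and the base of any other face is the edge it shares with its parent. A vertex of a face is \textit{inner} if it is not an end of the base. The vertex $r$ is never inner, so all edges of $H$ at an inner vertex of a face lie on that face or its descendants.

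The inner vertices of a childless face have degree $2$ in $H$, and so there is only one of them. Thus such a face is a triangle. We call it an \textit{ear} on its base, and we call its inner vertex the \textit{tip}. Since $B$ has at least two bounded faces, an ear is a triangle that is not a block. So from now on $\Delta(H)\le 5$, and every vertex has at most one triple.

Choose a face that has children, all of which are ears. Let its boundary be $v_0v_1\ldots v_k$, with base $v_0v_k$, where $k\ge2$. An inner vertex $v_i$ has degree $2$ plus the number of ears containing it. If it lies on an ear, then it has a triple by $(*)$. In that case it has degree $3$ and lies on exactly one ear.

Suppose that there is an ear on $v_iv_{i+1}$, where both $v_i$ and $v_{i+1}$ are inner. This ear is a weak triangle $T$ of $K$, and the two edges leaving it go to the distinct vertices $v_{i-1}$ and $v_{i+2}$ of $H$. Contracting the ear in $H$ gives a simple grouped outerplanar graph of maximum degree at most $5$, whose associated graph is $K/T$. By Lemma \ref{lContract} this is a smaller counterexample, a contradiction. So the ears on our face lie only on $v_0v_1$ and $v_{k-1}v_k$.

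By symmetry, assume that there is an ear on $v_0v_1$, with tip $x$. By $(*)$ the edge $xv_0$ belongs to the triple of $v_0$. In particular, $v_0$ is not linked. Since $v_1$ is adjacent to $x$, Lemma \ref{lAdj}(b) shows that the other two neighbors of $v_1$ in $K$ have degree $3$. So $v_1v_0$ also belongs to the triple of $v_0$. Hence $x$, $v_1$ and this triple form a weak triangle $T$ of $K$. We consider two cases.
\begin{description}
\item{Case 1:} $k\ge 3$. The vertex $v_2$ is inner and does not have degree $2$, so it lies on an ear. This ear is not on $v_1v_2$, because $v_1$ lies on only one ear. Hence it is on $v_2v_3$, and $k=3$. As above, its tip, $v_2$ and the triple of $v_3$ form a weak triangle $T'$, which is disjoint from $T$. Contracting $T$ and $T'$ gives a critical multigraph in which the edge $v_1v_2$ joins two vertices of degree $2$. This contradicts Lemma \ref{lAdj}(a).

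\item{Case 2:} $k=2$. In the critical multigraph $K/T$, the edge $v_1v_2$ has an end of degree $2$, namely the contracted vertex. The edge $v_0v_2$ also has an end of degree $2$ on the side of $v_0$. This end is the contracted vertex if the edge belongs to the triple of $v_0$, and is a group of size $2$ of the unlinked vertex $v_0$ otherwise. The contraction does not affect the groups at $v_2$. So the argument for $(*)$, applied to $K/T$, shows that both edges belong to the unique triple of $v_2$. This contradicts Lemma \ref{lAdj}(b).\qedhere
\end{description}
\end{proof}

\begin{theorem}\label{tFive}
Every connected outerplanar graph $G$ with $\Delta(G)\le5$ belongs to $\Nc$. If $\Delta(G)=5$, then $G$ has a cyclic interval $6$-coloring.
\end{theorem}
\begin{proof}
By Theorem \ref{tACP} we may assume that $\Delta(G)=5$. Then $G$ is not Eulerian, and Lemmas \ref{lEuler}, \ref{lMain} and \ref{lEquiv} give the coloring.
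\end{proof}

The same three lemmas apply to cacti of maximum degree $6$ that are not Eulerian. For Eulerian cacti we use one more color.

\begin{lemma}\label{lSeven}
Every Eulerian cactus $G$ with $\Delta(G)=6$ has a cyclic interval $7$-coloring.
\end{lemma}
\begin{proof}
All blocks of $G$ are cycles. Fix a vertex $r$ of degree $6$. The \textit{top} of a cycle $C$ is its vertex nearest to $r$. The \textit{branch} of $C$ consists of $C$ and all blocks that hang, away from $r$, at the other vertices of $C$. We prove by induction on the size of the branch that it has a proper edge-coloring from $\Z_7$ in which the colors at every vertex other than the top form an arc.

Let $u$ be a vertex of $C$ other than the top. It is the top of at most two branches, and these are colored by induction. We can translate their colorings and choose two further colors $a_u\ne b_u$ so that all these colors at $u$ are distinct and form an arc.
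\begin{itemize}
\item If $d_G(u)=2$, take two consecutive colors.
\item If $d_G(u)=4$, use the fact that any two elements of $\Z_7$ lie in an arc of size $4$.
\item If $d_G(u)=6$, at most four of the seven translates of one pair of colors meet the other pair. So the pairs can be made disjoint, and any six colors form an arc.
\end{itemize}

Choose signs $\varepsilon_u\in\{\pm1\}$ such that $\sum_u\varepsilon_u(b_u-a_u)\ne0$ in $\Z_7$. This is possible because changing one sign changes the sum. Now go around $C$ from the top. Give the first edge the color $0$, and add $\varepsilon_u(b_u-a_u)$ to the color on passing $u$. The first and last edges receive different colors. For each $u$, apply to the branches at $u$ the map $x\mapsto\varepsilon_ux+c$ that takes $a_u$ and $b_u$ to the colors of the two edges of $C$ at $u$. This completes the induction.

The three branches with top $r$ give three pairs of colors at $r$, and it remains to translate them so that they become disjoint. Whether this is possible depends only on their differences up to sign, which lie in $\{1,2,3\}$. It is unaffected by multiplying all differences by a nonzero element of $\Z_7$. So it suffices to consider the differences $(1,1,1)$, $(1,1,2)$, $(1,1,3)$ and $(1,2,3)$. These are realized, respectively, by
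\[
\{0,1\},\{2,3\},\{4,5\};\qquad \{0,1\},\{2,3\},\{4,6\};\qquad \{0,1\},\{3,4\},\{2,5\};\qquad \{0,1\},\{2,4\},\{3,6\}.
\]
The six colors at $r$ then form an arc.
\end{proof}

\begin{theorem}\label{tCactus}
Every cactus $G$ with $\Delta(G)\le6$ belongs to $\Nc$.
\end{theorem}
\begin{proof}
By Theorem \ref{tFive} we may assume that $\Delta(G)=6$. If $G$ is Eulerian, apply Lemma \ref{lSeven}. Otherwise apply Lemmas \ref{lEuler}, \ref{lMain} and \ref{lEquiv}, noting that every triangle of a cactus is a block.
\end{proof}

\section{Upper bounds}

We follow the scheme of Petrosyan and Mkhitaryan \cite{PM}, in which one part of a graph bounds the number of colors from above and another part requires more colors than that. They used $K_5$ with a pendant edge for the first part. We use the graphs in Fig.~\ref{fGadgets}, which give much smaller bounds.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,v/.style={circle,fill,inner sep=1.5pt}]
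\node[v,label=left:$a$] (a) at (-1.2,0) {};
\node[v,label=right:$b$] (b) at (1.2,0) {};
\node[v,label=above:$c$] (c) at (0,0.3) {};
\node[v,label=below:$d$] (d) at (0,-0.8) {};
\node[v,label=right:$w$] (w) at (0,1.4) {};
\draw (a)--(c)--(b)--(d)--(a) (c)--(d) (a)--(w)--(b);
\draw[dashed] (w)--(0,2.1);
\begin{scope}[xshift=6cm]
\node[v,label=right:$v$] (v) at (0,1.4) {};
\node[v,label=above left:$u_1$] (u1) at (-0.9,0.2) {};
\node[v,label=above right:$u_2$] (u2) at (0.9,0.2) {};
\node[v] (p1) at (-1.5,-0.8) {};
\node[v] (p2) at (-0.3,-0.8) {};
\node[v] (q1) at (0.3,-0.8) {};
\node[v] (q2) at (1.5,-0.8) {};
\draw (v)--(u1)--(u2)--(v) (u1)--(p1)--(p2)--(u1) (u2)--(q1)--(q2)--(u2);
\draw[dashed] (v)--(0,2.1);
\end{scope}
\end{tikzpicture}
\caption{The graphs $Q$ and $B_3$. The dashed edges lead to the rest of the graph.}
\label{fGadgets}
\end{figure}

Let $Q$ be $K_4$ with one edge subdivided. Its edges are $cd$, $ac$, $bc$, $ad$, $bd$, $wa$ and $wb$. An interval coloring of a cubic graph reduces modulo $3$ to a $1$-factorization \cite{AK}. The next proof shows that for $t\ge6$ this obstruction persists for cyclic colorings of $Q$.

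\begin{lemma}\label{lQ}
Suppose that $G$ contains a copy of $Q$ whose five vertices all have degree $3$ in $G$. Then $G$ has no cyclic interval $t$-coloring with $t\ge6$.
\end{lemma}
\begin{proof}
Suppose that $\alpha$ is such a coloring, with $\alpha(cd)=0$. Represent the colors at $c$ by three consecutive integers that include $0$, and do the same at $d$. Write $\lambda(e)$ for the integer representing $\alpha(e)$. Each of the sets $\{\lambda(ac),\lambda(bc)\}$ and $\{\lambda(ad),\lambda(bd)\}$ is one of
\begin{equation}\label{ePairs}
\{1,2\},\qquad\{-1,1\},\qquad\{-2,-1\}.
\end{equation}

By Remark \ref{rDiff} at $a$, we have $\lambda(ac)-\lambda(ad)\equiv j\pmod t$ with $|j|\in\{1,2\}$. The left side has absolute value at most $4$. So the congruence is an equality unless $t=6$ and $\{\lambda(ac),\lambda(ad)\}=\{-2,2\}$. In that case \eqref{ePairs} gives $\{\lambda(bc),\lambda(bd)\}=\{-1,1\}$. It follows that $\alpha(wa)=3$ and $\alpha(wb)=0$, which is impossible at $w$. The same argument applies at $b$.

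Hence the colors at $a$ are represented by three consecutive integers $\lambda(ac)$, $\lambda(ad)$ and $\lambda(wa)$. The first two are not divisible by $3$, so $\lambda(wa)\in\{-3,0,3\}$. Similarly $\lambda(wb)\in\{-3,0,3\}$.

If $\lambda(wa)=3$, then one of $\lambda(ac),\lambda(ad)$ equals $2$. By \eqref{ePairs}, one of $\lambda(bc),\lambda(bd)$ then equals $1$, and so $\lambda(wb)\ne-3$. By symmetry between $a$ and $b$, we conclude that $\lambda(wa)-\lambda(wb)\in\{-3,0,3\}$. For $t\ge6$ none of these numbers is congruent to $\pm1$ or $\pm2$ modulo $t$. This contradicts Remark \ref{rDiff} at $w$.
\end{proof}

\begin{theorem}\label{tGeneral}
For every $d\ge5$ there is a connected planar graph $G\notin\Nc$ with $\Delta(G)=d$. Moreover, there are connected graphs outside $\Nc$ with $12$ vertices and maximum degree $5$, and with $11$ vertices and maximum degree $6$.
\end{theorem}
\begin{proof}
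In each example we join the vertex $w$ of $Q$ to a vertex $z$ of a disjoint graph $R$, in such a way that the result has no proper edge-coloring with $5$ colors. By Lemma \ref{lQ} it then lies outside $\Nc$.

For $d\ge6$, let $R=K_{1,d-1}$ and let $z$ be its center. The result is planar, has $d+5$ vertices, and has maximum degree $d$.

For $d=5$, obtain $R$ from a connected $5$-regular graph on $2n$ vertices by subdividing one edge with a vertex $z$. Then $R$ has $5n+1$ edges, while each of its matchings has at most $n$ edges. So $R$ is not $5$-edge-colorable. Starting from $K_6$ gives an example with $12$ vertices, and starting from the icosahedron gives a planar example.
\end{proof}

This answers Problem \ref{pPM}. The graph $Q$ is not outerplanar, so Conjecture \ref{cACP} requires a different obstruction. For odd $g\ge3$, define a cactus $B_g$ as follows. Take a cycle $vu_1u_2\ldots u_{g-1}$, and at each $u_i$ attach a cycle $C_i$ of length $g$ whose other vertices are new.

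\begin{lemma}\label{lB}
Suppose that $G$ contains a copy of $B_g$ in which every vertex other than $v$ has the same degree in $G$ as in $B_g$, and that $d_G(v)\le4$. Then $G$ has no cyclic interval $t$-coloring with $t\ge2g+d_G(v)-2$.
\end{lemma}
\begin{proof}
Suppose that there is such a coloring. Note that $t\ge2g>g+2$.

The cycle $C_i$ has $g-1$ vertices of degree $2$, and at each of them the color changes by $\pm1$. So the colors of the two edges of $C_i$ at $u_i$ differ, modulo $t$, by an even integer $j$ with $|j|\le g-1$. Represent the colors at $u_i$ by four consecutive integers. The representatives of these two edges differ by some $j'\equiv j\pmod t$ with $1\le|j'|\le3$. Since $|j-j'|\le g+2<t$, we have $j'=j$, and thus $|j'|=2$. The other two of the four consecutive integers then also differ by exactly $2$.

Consequently, along the cycle $vu_1\ldots u_{g-1}$ the color changes by $\pm2$ at each $u_i$. Since $g-1$ is even, the colors of the two edges of this cycle at $v$ differ, modulo $t$, by a multiple $s$ of $4$ with $|s|\le2g-2$. By Remark \ref{rDiff}, $s\equiv s'\pmod t$ for some $s'$ with $1\le|s'|\le d_G(v)-1\le3$. But $|s-s'|\le2g+d_G(v)-3<t$. So $s=s'$, which is impossible.
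\end{proof}

\begin{theorem}\label{tOuter}
Let $g\ge3$ be odd. For every $d\ge2g+1$ there is a cactus $G\notin\Nc$ of girth $g$ with $\Delta(G)=d$. There is also an Eulerian cactus $G\notin\Nc$ of girth $g$ with $\Delta(G)=2g+2$.
\end{theorem}
\begin{proof}
For the first statement, join the vertex $v$ of $B_g$ to the center of $K_{1,d-1}$. A proper edge-coloring needs $t\ge d\ge2g+1$ colors, and Lemma \ref{lB} applies with $d_G(v)=3$.

For the second, take $g+1$ cycles of length $g$ that share one vertex and are otherwise disjoint. Identify one of their vertices of degree $2$ with the vertex $v$ of $B_g$. Now $t\ge2g+2$, and Lemma \ref{lB} applies with $d_G(v)=4$.
\end{proof}

For $g=3$ and $d=7$ we obtain a counterexample to Conjecture \ref{cACP} with $14$ vertices. Eulerian graphs have no bridges, so Theorem \ref{tOuter} also shows that the conjecture cannot be repaired by excluding bridges or short cycles.

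\section{Exact values and further consequences}

Theorems \ref{tCactus} and \ref{tOuter} together determine $\mu$ for two classes.

\begin{corollary}
We have $\mu=7$ for the class of cacti and $\mu=8$ for the class of Eulerian cacti.
\end{corollary}

Lemma \ref{lQ} also shows that the decision problem is already hard at maximum degree $5$.

\begin{theorem}\label{tNP}
Deciding whether a connected graph of maximum degree $5$ belongs to $\Nc$ is NP-complete.
\end{theorem}
\begin{proof}
By Remark \ref{rUnused} it suffices to consider $t\le|E(G)|$, so the problem is in NP. Leven and Galil \cite{LG} proved that deciding whether a $5$-regular graph $H$ is $5$-edge-colorable is NP-complete.

Let $H_1,\ldots,H_k$ be the components of $H$. From each $H_i$ delete an edge $x_iy_i$ that lies on a cycle. Add the edges $y_ix_{i+1}$ for $1\le i<k$, attach a pendant edge at $x_1$, and join $y_k$ to the vertex $w$ of a copy of $Q$. The resulting graph $G$ is connected and has maximum degree $5$.

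Suppose that $H$ has a proper edge-coloring from $\Z_5$. After permuting colors within the components, we may assume that each $x_iy_i$ has color $4$. Give the color $4$ to all the added edges. Color the edges $cd,ac,bc,ad,bd,wa,wb$ of $Q$ with $0,1,2,2,1,3,0$, respectively. This is a cyclic interval $5$-coloring of $G$.

Conversely, if $G\in\Nc$, then by Lemma \ref{lQ} it is $5$-edge-colorable. Every color appears at every vertex of $H_i$, and $H_i$ has an even number of vertices. So each color appears on an even number of the two edges that leave $V(H_i)$. These two edges therefore have the same color, which we can give to $x_iy_i$. Thus $H$ is $5$-edge-colorable.
\end{proof}

The \textit{cyclic deficiency} of a graph is the least number of pendant edges whose attachment gives a graph in $\Nc$. It was shown in \cite{ACP2} to be unbounded on connected graphs of maximum degree $12$.

\begin{corollary}
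For every $m\ge1$ there is a connected graph with maximum degree $5$, with $6m+7$ vertices and with cyclic deficiency at least $m$.
\end{corollary}
\begin{proof}
Take a path $z_1\ldots z_m$ and $m$ copies of $Q$, and join $z_i$ to the vertex $w$ of the $i$-th copy. Join $z_1$ also to the new vertex of a copy of $K_6$ with one subdivided edge. If fewer than $m$ pendant edges are attached, then some copy of $Q$ still satisfies the hypothesis of Lemma \ref{lQ}. On the other hand, the subdivided $K_6$ needs at least six colors.
\end{proof}

Table \ref{tab} collects the bounds. Two cases are not decided here: maximum degree $4$ for general and planar graphs, and maximum degree $6$ for outerplanar graphs.

\begin{table}[ht]
\centering
\begin{tabular}{r||c|c|c|c|c|}
class & all graphs & planar & outerplanar & cacti & Eulerian cacti\\ \hline\hline
$\mu\ge$ & $4$ & $4$ & $6$ & $7$ & $8$\\ \hline
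$\mu=$ & & & & $7$ & $8$\\ \hline
$\mu\le$ & $5$ & $5$ & $7$ & $7$ & $8$
\end{tabular}
\caption{The least maximum degree of a connected graph with no cyclic interval coloring. The lower bounds come from Theorems \ref{tNad}, \ref{tFive} and \ref{tCactus}, and the upper bounds from Theorems \ref{tGeneral} and \ref{tOuter}.}
\label{tab}
\end{table}

\end{document}
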